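\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}{\mathcal}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}
\newcommand{\Sp}{\m S^p}
\newcommand{\Hp}{\m H^p}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bf Donsker-Type Theorem for Path-Dependent BSDEs:\\[1ex] The Sharp Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

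\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which the random walk approximation of a BSDE converges when the terminal condition and the generator depend on the whole path of a multidimensional diffusion. If the data are $\ep$-H\"older for the supremum norm and $\alpha$-H\"older in time, the Wasserstein error in $\m S^2\times\m H^2$ is of order $n^{-\alpha}+(\log n/\sqrt n)^{\ep}$. This order is optimal, including the logarithm. The proof rests on a Koml\'os--Major--Tusn\'ady theorem for stochastic integrals.
\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion and consider the BSDE
\[
Y_t=g(B)+\int_t^T f(s,B_{\cdot\wedge s},Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s,\qquad 0\le t\le T .
\]
Replacing $B$ by a scaled symmetric random walk $B^n$ with $n$ steps gives a finite backward recursion, with solution $(Y^n,Z^n)$. Briand, Delyon and M\'emin \cite{BDM} proved that $(Y^n,Z^n)$ converges to $(Y,Z)$ for path-dependent $g$. Their argument gives no rate.

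The rates found since then concern one-dimensional Markovian equations. Geiss, Labart and Luoto used the Skorohod embedding to obtain $n^{-\ep/4}$ for an $\ep$-H\"older terminal function \cite{GLL1}, and $n^{-1/4}$ for a forward SDE with smooth data \cite{GLL2}. Briand, Geiss, Geiss and Labart \cite{BGGL} proved that, for data which are $\ep$-H\"older in space and $\alpha$-H\"older in time, the laws of $Y^n_t$ and $Z^n_t$ at a fixed time converge in Wasserstein distance at the rate $n^{-(\alpha\wedge\ep/2)}$. Djehiche, Geiss, Geiss, Labart and Nyk\"anen \cite{DGGLN} combined this with the coupling of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT} to get pathwise bounds, also for mean field equations. Their rate has the additional factor $(\log n)^{\ep\vee\beta}$ for $Y$ and $(\log n)^{\ep+\beta}$ for $Z$, where $\beta>1/2$. Both \cite{BGGL} and \cite{DGGLN} rely on the associated PDE and leave path-dependent terminal conditions open. Forward SDEs and higher dimensions are listed as further open problems in \cite{DGGLN}.

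We treat these three questions together, for equations without mean field terms. The data $g$ and $f$ may be any functionals, $\ep$-H\"older for the supremum norm, of a diffusion $X$ with bounded Lipschitz coefficients. All dimensions are arbitrary and no ellipticity is required. With $X^n$ the Euler scheme driven by $B^n$, we show that under the KMT coupling, for every $p<\infty$,
\begin{gather*}
\Big\|\sup_{t\le T}|X_t-X^n_t|\Big\|_{p}\le C\,\frac{\log n}{\sqrt n},\\
\Big\|\sup_{t\le T}|Y_t-Y^n_t|\Big\|_{p}+\Big(\E\int_0^T|Z_t-Z^n_t|^2dt\Big)^{1/2}\le C\bigg(n^{-\alpha}+\Big(\frac{\log n}{\sqrt n}\Big)^{\ep}\bigg).
\end{gather*}
The precise statement is Theorem~\ref{main} in Section~\ref{s:main}. By Proposition~\ref{opt}, no coupling does better, and the logarithm is needed even for $|Y_0-Y^n_0|$. In the Markovian case our bounds have fewer logarithms than the $L^p$-bounds that follow from \cite{DGGLN}. They do not contain the logarithm-free fixed-time bounds of \cite{BGGL}, which are specific to that case. For the $p$-th moment of the error in $Z$ with $p>2$ we lose a factor $(\log n)^{\ep(1/2-1/p)}$, and we do not know whether this loss is necessary.

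The difficulty is that the KMT coupling anticipates the future, so $B$ and $B^n$ are not martingales in a common filtration. We attach to the walk a whole family of Brownian motions, the one indexed by $a$ being coupled to the first $a$ steps only. Evaluating an integrand at time $a$ on this Brownian motion gives a process which is predictable for the walk. To return to $B$, one modifies two Gaussian vectors per dyadic scale, and the Malliavin derivative controls the cost. The outcome is a KMT theorem for stochastic integrals, Theorem~\ref{int}. The BSDE is then handled by an a posteriori estimate, in the spirit of Bender and Steiner \cite{BS}. The regularity of $Z$ that we need extends Zhang's $L^2$-regularity theorem \cite{Zh}. Dyadic couplings have been applied to SDE schemes with Gaussian increments by Davie \cite{Da} and by Cl\'ement and Gloter \cite{CG}. Independent KMT couplings on consecutive blocks are used in \cite{BBPSZ} to bound an adapted Wasserstein distance.

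\section{Notation}\label{s:not}

Fix $T>0$. Let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\m F_t)$, and put $\E_t=\E[\,\cdot\,|\m F_t]$. For $p\ge2$ and any measurable process $H$, adapted or not, set
\[
\|H\|_{\Sp}=\Big\|\sup_{t\le T}|H_t|\Big\|_p,\qquad \|H\|_{\Hp}=\Big\|\Big(\int_0^T|H_t|^2dt\Big)^{1/2}\Big\|_p .
\]
The letter $\x$ denotes a c\`adl\`ag path $[0,T]\to\R^{d_1}$ and $\|\x\|_\infty$ its supremum norm. We consider the system, with $X$ in $\R^{d_1}$, $Y$ in $\R^{d_2}$ and $Z$ in $\R^{d_2\times d}$,
\begin{equation}\label{fb}
\begin{aligned}
X_t&=x_0+\int_0^t\mu(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s,\\
Y_t&=g(X)+\int_t^Tf(s,X_{\cdot\wedge s},Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s .
\end{aligned}
\end{equation}

\begin{hyp}\label{A}
There are $L>0$ and $\ep,\alpha\in\,]0,1]$ such that $|\mu|+|\sigma|\le L$, $|g(0)|+|f(0,0,0,0)|\le L$, and, for all values of the arguments,
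\begin{enumerate}[(i)]
\item $|\mu(t,x)-\mu(t',x')|+|\sigma(t,x)-\sigma(t',x')|\le L(|t-t'|^{1/2}+|x-x'|)$,
\item $|g(\x)-g(\x')|\le L\|\x-\x'\|_\infty^\ep$,
\item $|f(t,\x,y,z)-f(t',\x',y',z')|\le L(|t-t'|^\alpha+\|\x-\x'\|_\infty^\ep+|y-y'|+|z-z'|)$.
\end{enumerate}
\end{hyp}

\noindent{\bf Convention.} Constants $C$ may change from line to line. They depend at most on $T,L,\ep,\alpha$, the dimensions and the moment exponents in use.
\medskip

Under Assumption~\ref{A} the system has a unique solution, and $(Y,Z)\in\Sp\times\Hp$ for all $p$. We use the standard a priori estimate \cite{BDHPS,EPQ}: if $(Y,Z)$ and $(Y',Z')$ solve BSDEs with data $(\xi,F)$ and $(\xi',F')$, and $F$ is $L$-Lipschitz in $(y,z)$, then
\begin{equation}\label{ap}
\|Y-Y'\|_{\Sp}+\|Z-Z'\|_{\Hp}\le C\,\Big\||\xi-\xi'|+\int_0^T|F-F'|(s,Y'_s,Z'_s)\,ds\Big\|_p .
\end{equation}

Let $h=T/n$, $t_k=kh$ and $\ut=h\lfloor t/h\rfloor$. We assume throughout that $n\ge3$ and $4(L+L^2)h\le1$. Let $(\xi_k)$ be independent and uniform on $\{-1,1\}^d$, let $\m F^n_k=\sigma(\xi_1,\dots,\xi_k)$, and let $B^n_t=\sqrt h\sum_{k\le t/h}\xi_k$. The scheme is given by $X^n_0=x_0$, $Y^n_T=g(X^n)$ and
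\begin{gather}
X^n_{t_{k+1}}=X^n_{t_k}+h\,\mu(t_k,X^n_{t_k})+\sqrt h\,\sigma(t_k,X^n_{t_k})\,\xi_{k+1},\notag\\
\begin{aligned}\label{sch}
Z^n_{t_{k+1}}&=h^{-1/2}\,\E[Y^n_{t_{k+1}}\xi_{k+1}^\top\,|\,\m F^n_k],\\
Y^n_{t_k}&=\E[Y^n_{t_{k+1}}|\,\m F^n_k]+h\,f(t_{k+1},X^n_{\cdot\wedge t_k},Y^n_{t_k},Z^n_{t_{k+1}}).
\end{aligned}
\end{gather}
The processes $X^n,Y^n$ are constant on $[t_k,t_{k+1}[$, and $Z^n$ is constant on $]t_k,t_{k+1}]$. For $d=1$, $\mu=0$ and $\sigma=1$ this is the scheme of \cite{BDM,BGGL}.

Let $X^{t,\x}$ be equal to $\x$ on $[0,t]$ and solve the forward equation afterwards. Let $(Y^{t,\x},Z^{t,\x})$ solve the corresponding BSDE on $[t,T]$, and set $u(t,\x)=Y^{t,\x}_t$. Define $U^n(t_k,\x)$ in the same way from the scheme. The flow property reads
\begin{equation}\label{flow}
Y_t=u(t,X_{\cdot\wedge t}),\qquad Y^n_t=U^n(\ut,X^n_{\cdot\wedge\ut}).
\end{equation}
The rates are expressed through
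\[
\delta_n=\frac{\log n}{\sqrt n},\qquad \delta_{n,p}=\delta_n\,(\log n)^{\frac12-\frac1p}.
\]

We write $D$ for the Malliavin derivative and $\mathbb L^{1,2}=\mathbb D^{1,2}(L^2[0,T])$. For adapted $H\in\mathbb L^{1,2}$ and $s\le t$ one has $D_s\int_0^tH\,dB=H_s+\int_s^tD_sH_r\,dB_r$; see \cite[Lemma 1.3.4]{Nu}.

Besides the Doob and Burkholder--Davis--Gundy (BDG) inequalities, we need three classical inequalities \cite{Bu,Ga}. Let $r\ge1$, let $(\m A_j)$ be a filtration and let $v_j\ge0$.
\begin{enumerate}[(M1)]
\item $\|\sum\E[v_j|\m A_j]\|_r\le r\|\sum v_j\|_r$.
\item If $v_j$ is $\m A_{j+1}$-measurable, then $\E(\sum v_j)^r\le C\,\E(\sum\E[v_j|\m A_j])^r+C\sum\E v_j^r$.
\item If $v_j$ is $\m A_j$-measurable and $\E[\sum_{j\ge k}v_j|\m A_k]\le\E[\Theta|\m A_k]$ for all $k$, then $\|\sum v_j\|_r\le r\|\Theta\|_r$.
\end{enumerate}

\section{Scaled random walk and stochastic integrals}

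We first describe the integrands that we can handle. For an adapted matrix-valued process $H\in\mathbb L^{1,2}$, with versions of $H_s$ and $D_sH$ fixed for every $s$, put
\[
q(s,t)=|H_t-H_s|^2+\int_s^t|D_sH_r|^2\,dr,\qquad s\le t .
\]

\begin{defi}
Let $p\ge2$ and $V>0$. We call $H$ \emph{$(p,V)$-regular} if $|H_t|\le V$ a.s.\ for every $t$ and if, for all $s_0<\dots<s_\ell$ in $[0,T]$,
\begin{equation}\label{reg}
\E_{s_0}\Big[\Big(\sum_jq(s_j,s_{j+1})\Big)^{p/2}\Big]\le V^p\quad\text{a.s.}
\end{equation}
We call it \emph{strongly $(p,V)$-regular} if moreover $\sum_j\|q(s_j,s_{j+1})\|_{p/2}\le V^2$ for all such points.
\end{defi}

Extending $H$ by zero to a longer time interval adds at most $V^2$ to these sums. It therefore preserves both properties, with $2V$ in place of $V$.

\begin{thm}\label{int}
One can define $B$, $B^n$ and a filtration $(\m G_k)$ on one probability space, with $\xi_{k+1}$ measurable for $\m G_{k+1}$ and independent of $\m G_k$, such that the following holds. For every $p\ge2$ and every $(p,V)$-regular $H$ there is a bounded process $\hat H$, constant and $\m G_k$-measurable on each $]t_k,t_{k+1}]$, with
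\[
\|H-\hat H\|_{\Hp}+\Big\|\int_0^\cdot H\,dB-\int_0^\cdot\hat H\,dB^n\Big\|_{\Sp}\le CV\delta_{n,p}.
\]
If $H$ is strongly $(p,V)$-regular, the bound improves to $CV\delta_n$.
\end{thm}

The quantity $q$ is invariant under Brownian scaling. For the rest of this section we therefore take $h=1$ and write $S$ for the walk. We work on $[0,N]$, where $N\in[n,2n[$ is a power of two, and extend $H$ by zero. With $\lambda=\log N$, the bounds to be proved become $CV\lambda^{3/2-1/p}$ and $CV\lambda$.

\subsection{The coupling}
For a power of two $m\le N$, let $\m I_m$ be the set of dyadic intervals $I=\,]a,b]\subset\,]0,N]$ of length $m$. We always write $a,b$ for the endpoints of $I$, $c$ for its midpoint, and $I_-,I_+$ for its left and right halves. The increment of a path $w$ over $I$ is denoted by $w_I$.

If a discrete variable $\mathsf w$ has distribution function $F$ and $U$ is an independent uniform variable, then the \emph{Gaussian transform} $\Phi^{-1}((1-U)F(\mathsf w-)+UF(\mathsf w))$ is standard normal. Working coordinatewise, with a new uniform variable each time, let
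\begin{itemize}
\item $\beta_I$ be the Gaussian transform of $S_I$;
\item $\gamma_I$, for $|I|\ge2$, be the Gaussian transform of $S_{I_-}-S_{I_+}$ for its conditional law given $S_I$.
\end{itemize}
Attach also an independent Brownian bridge to each unit interval. Let $\m G_k$ be generated by $\xi_1,\dots,\xi_k$ and the auxiliary variables attached to intervals contained in $]0,k]$.

Let $W^I$ be the continuous path on $[a,b]$ which starts at $0$, has the given bridges on the unit intervals, and satisfies
\[
W^I_I=\sqrt{|I|}\,\beta_I,\qquad W^I_{J_-}-W^I_{J_+}=\sqrt{|J|}\,\gamma_J\quad(J\subset I\text{ dyadic},\ |J|\ge2).
\]
Given the increments of $S$ over the intervals of length $m$ and the auxiliary variables of longer intervals, the $\gamma_J$ with $|J|=m$ are independent and standard normal. Hence $\beta_I$ and $(\gamma_J)_{J\subset I}$ are independent standard normal vectors, and $W^I$ is a Brownian motion by L\'evy's construction. It is $\m G_b$-measurable and independent of $\m G_a$. We set $B=W^{]0,N]}$. The pair $(B,S)$ is the dyadic coupling of \cite{KMT}.

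For an integer $a$, let $\m P_a$ be the partition of $]0,a]$ into maximal dyadic intervals. Let $B^{[a]}$ be the concatenation of the paths $W^J$, $J\in\m P_a$. It is a $\m G_a$-measurable Brownian motion on $[0,a]$. Writing $\oplus$ for concatenation, put
\[
\tilde W^I=W^{I_-}\oplus W^{I_+},\qquad B^I=B^{[a]}\oplus W^I,\qquad \tilde B^I=B^{[a]}\oplus\tilde W^I .
\]
The binary expansion of integers gives two facts.
\begin{enumerate}[(P1)]
\item Since $\m P_c=\m P_a\cup\{I_-\}$, we have $B^{I_+}=\tilde B^I$, and $B^{I_-}$ is the restriction of $\tilde B^I$ to $[0,c]$.
\item If $]a',b']$ is dyadic and $a'\le a<b'$, then $B^{[a]}$ is $B^{[a']}$ followed by a Brownian motion independent of $\m G_{a'}$.
\end{enumerate}
An $\m F_b$-measurable variable $F$ is a functional of the Brownian path on $[0,b]$. It can be evaluated at any other Brownian motion $B'$, and we write $F(B')$ for the result.

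The next lemma is an inequality of Tusn\'ady type; compare \cite{BM,CP}. It is proved in Appendix~\ref{a:q}. Set $\kappa_m=1+\lambda^{3/2}m^{-1/2}$.

\begin{lemma}\label{quant}
Let $p\ge2$. There are a power of two $m_0$ with $\lambda\le m_0\le C\lambda$ and an event $\Omega_0$ with $\p(\Omega_0^c)\le CN^{-2p}$ on which
\[
|S_I-\sqrt m\,\beta_I|+|S_{I_-}-S_{I_+}-\sqrt m\,\gamma_I|\le C\kappa_m\qquad\text{for all }I\in\m I_m,\ m\ge m_0 .
\]
\end{lemma}

The paths $W^I$ and $\tilde W^I$ have the same bridges over $I_-$ and over $I_+$. On $\Omega_0$, for $m>m_0$, their increments over $I_\pm$ are within $C\kappa_m$ of $S_{I_\pm}$. So, for a suitable constant $C_0$,
\begin{equation}\label{close}
\Omega_0\subset\Omega_I:=\{\|W^I-\tilde W^I\|_\infty\le C_0\kappa_m\},\qquad I\in\m I_m,\ m>m_0 .
\end{equation}

\begin{lemma}\label{rec}
Let $I\in\m I_m$ with $m\ge2$. Let $F\in\mathbb D^{1,2}$ be a functional of a Brownian motion on $I$, with values in a separable Hilbert space or a finite-dimensional normed space. For $r\ge2$ and $\rho>0$,
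\[
\E\big[\|F(W^I)-F(\tilde W^I)\|^r;\ \|W^I-\tilde W^I\|_\infty\le\rho\big]\le C\rho^r\,\frac1m\int_I\E\|D_sF\|^r\,ds,
\]
where $\|D_sF\|=\sum_{j\le d}\|D^j_sF\|$ and $C$ depends only on $r$ and $d$.
\end{lemma}

\begin{proof}
Let $\zeta,\tilde\zeta\in\R^{2d}$ be the increments of $W^I$ and $\tilde W^I$ over $(I_-,I_+)$, divided by $\sqrt{m/2}$. Each is standard normal and independent of the two common bridges. With the bridges frozen, $F$ is a weakly differentiable function $\phi$ of these increments, and $\|\partial_i\phi\|\le\sqrt{2/m}\int_I\|D_sF\|\,ds$.

On the event in question, the coordinates of $\zeta$ and $\tilde\zeta$ differ by at most $\ell=2\rho\sqrt{2/m}$. Both points then lie in one of the closed cubes $Q$ of side $2\ell$ with corners in $\ell\mathbb Z^{2d}$. Almost every point belongs to $4^d$ of these cubes. Let $\phi_Q$ be the Gaussian mean of $\phi$ on $Q$. The left-hand side is at most
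\[
\sum_Q\E\big[\|\phi(\zeta)-\phi(\tilde\zeta)\|^r;\ \zeta,\tilde\zeta\in Q\big]\le2^r\sum_Q\E\big[\|\phi(\zeta)-\phi_Q\|^r;\ \zeta\in Q\big].
\]
It remains to bound each term of the last sum by $C\ell^r\sum_i\E[\|\partial_i\phi(\zeta)\|^r;\zeta\in Q]$.

The Gaussian law conditioned on $Q$ is a product measure. Changing one coordinate at a time, it suffices to consider independent $\eta,\eta'$ with a unimodal density $\pi$ on an interval of length $2\ell$. Their distribution function $\Pi$ satisfies $\min(\Pi,1-\Pi)\le2\ell\pi$. By H\"older's inequality,
\[
\E\|\phi(\eta)-\phi(\eta')\|^r\le(2\ell)^{r-1}\int\|\phi'\|^r\,2\Pi(1-\Pi)\le2(2\ell)^r\,\E\|\phi'(\eta)\|^r.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{int}}
If $N<m_0$, then $N\le C$ and $\hat H=0$ works. Otherwise, let $m$ run over the powers of two in $[m_0,N]$. Then
\begin{equation}\label{sumk}
\sum_m\kappa_m\le C\lambda .
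\end{equation}
Put $\check H_a=H_a(B^{[a]})$, which is $\m G_a$-measurable, and define
\[
\hat H_t=\check H_a\qquad\text{for }t\in\,]a,a+m_0]\in\m I_{m_0}.
\]
We write $M_t=\int_0^tH\,dB$, $R_{I,t}=\int_a^t(H_s-H_a)\,dB_s$ for $t\in I$, and $R_I=R_{I,b}$.

\medskip\noindent\emph{Step 1. Local errors.}\quad For $I\in\m I_m$ with $m>m_0$, set
\[
\Delta_I=\mathbf 1_{\Omega_I}\Big(\max_{t\in I\cap\mathbb N}|R_{I,t}(B^I)-R_{I,t}(\tilde B^I)|+\|H(B^I)-H(\tilde B^I)\|_{L^2(I)}\Big)+\kappa_m|H_c-H_a|(\tilde B^I).
\]
For $m=m_0$, set $\Delta_I=\big(|R_I|+\|H-H_a\|_{L^2(I)}\big)(B^I)$. In both cases $\Delta_I$ is $\m G_b$-measurable. We claim that, for $r\in\{2,p\}$,
\begin{equation}\label{loc}
\E[\Delta_I^r|\m G_a]\le C\kappa_m^r\,(\E_a\mathsf q_{I,r})(B^{[a]}),\qquad
\mathsf q_{I,r}=q(a,c)^{r/2}+\frac1m\int_I\big(q(a,s)+q(s,b)\big)^{r/2}ds .
\end{equation}
For $m=m_0$ this follows from the BDG and Jensen inequalities, since $\sqrt{m_0}\le C\kappa_{m_0}$.

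For $m>m_0$, the last term of $\Delta_I$ is bounded by means of $q(a,c)$. For the other two, condition on $\m G_a$, which freezes $B^{[a]}$ and $H_a$. Apply Lemma~\ref{rec} with $\rho=C_0\kappa_m$ to $(R_{I,t})_{t\in I\cap\mathbb N}$, in the maximum norm, and to $H|_I\in L^2(I)$. For $s\in I$ we have
\[
D_sR_{I,t}=\mathbf 1_{s\le t}\Big(H_s-H_a+\int_s^tD_sH_v\,dB_v\Big),\qquad\int_I|D_sH_v|^2\,dv\le q(s,b),
\]
so the BDG inequality gives \eqref{loc}.

\medskip\noindent\emph{Step 2. Summation over one scale.}\quad Let $\m E_m=(\sum_{I\in\m I_m}\Delta_I^2)^{1/2}$. We show that
\begin{equation}\label{scale}
\|\m E_m\|_p\le CV\kappa_m\lambda^{\frac12-\frac1p},\qquad\text{and}\qquad\|\m E_m\|_p\le CV\kappa_m\ \text{ in the strongly regular case.}
\end{equation}
In the strongly regular case, Minkowski's inequality and \eqref{loc} give
\[
\|\m E_m\|_p^2\le\sum_{I\in\m I_m}\|\Delta_I\|_p^2\le C\kappa_m^2\sum_{I\in\m I_m}\sup_{s\in I}\|q(a,s)+q(s,b)\|_{p/2}\le C\kappa_m^2V^2 .
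\]

In general, let $J=\,]a',b']$ be dyadic with $|J|\ge m$. For $0<v<m$, apply \eqref{reg} to the subdivision of $J$ formed by the points $a$, $a+v$, $b$ of all $I\in\m I_m$ contained in $J$. Averaging over $v$, and also taking $v=m/2$, we get $\sum_{I\subset J}\E_{a'}\mathsf q_{I,r}\le CV^r$ a.s. By (P2) and \eqref{loc},
\begin{equation}\label{carl}
\sum_{I\in\m I_m,\,I\subset J}\E[\Delta_I^r|\m G_{a'}]\le C\kappa_m^rV^r,\qquad r\in\{2,p\}.
\end{equation}
Let $\pi_I=\E[\Delta_I^2|\m G_a]$ and $\Sigma=\sum_{I\in\m I_m}\pi_I$. Taking $J=\,]0,N]$ shows that $\E\Sigma\le C\kappa_m^2V^2$. If $t$ is a multiple of $m$, then $]t,N]$ is a union of at most $C\lambda$ dyadic intervals of length at least $m$. Therefore
\[
\E\Big[\sum_{I\subset]t,N]}\pi_I\,\Big|\,\m G_t\Big]\le w:=C\kappa_m^2V^2\lambda .
\]
For an integer $k\ge1$ we have $\Sigma^k\le k!\sum_{I_1\le\dots\le I_k}\pi_{I_1}\cdots\pi_{I_k}$, the intervals being ordered from left to right. Conditioning successively, starting from the last index, gives $\E\Sigma^k\le k!\,w^{k-1}\E\Sigma$. By H\"older's inequality between consecutive integers, $\E\Sigma^{p/2}\le Cw^{p/2-1}\E\Sigma$. Now (M2) and \eqref{carl} with $r=p$ prove \eqref{scale}.

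\medskip\noindent\emph{Step 3. The integrands.}\quad For $K\in\m I_{m_0}$ and a.e.\ $t\in K$, property (P1) gives the telescoping identity
\[
H_t(B)-\hat H_t=\sum_{I\supsetneq K}\big(H_t(B^I)-H_t(\tilde B^I)\big)+\big(H_t(B^K)-\hat H_t\big).
\]
Grouping the terms by scale and using \eqref{close}, we find
\begin{equation}\label{e1}
\|H-\hat H\|_{L^2[0,N]}\le\sum_m\m E_m\qquad\text{on }\Omega_0 .
\end{equation}

\medskip\noindent\emph{Step 4. The integrals.}\quad Put $\mathsf M_I=R_I(B^I)+\check H_aS_I$. This variable is $\m G_b$-measurable and $\E[\mathsf M_I|\m G_a]=0$. Define $\Xi_I=R_I(B^I)$ if $|I|=m_0$, and $\Xi_I=\mathsf M_I-\mathsf M_{I_-}-\mathsf M_{I_+}$ if $|I|>m_0$. For each $m$, the $\Xi_I$ with $I\in\m I_m$ are martingale differences. For dyadic $J$ with $|J|\ge m_0$,
\begin{equation}\label{tel}
\mathsf M_J=\int_J\hat H\,dS+\sum_{I\subset J,\ |I|\ge m_0}\Xi_I .
\end{equation}
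Since $R_I=R_{I_-}+R_{I_+}+(H_c-H_a)B_{I_+}$, property (P1) gives, for $m>m_0$,
\[
\Xi_I=R_I(B^I)-R_I(\tilde B^I)+(H_c-H_a)(\tilde B^I)\,\big(\sqrt{m/2}\,\beta_{I_+}-S_{I_+}\big).
\]
Thus $|\Xi_I|\le C\Delta_I$ on $\Omega_0$ at every scale. Moreover $\|\Xi_I\|_{2p}\le CV\sqrt m$, because $H$ is bounded. Let $\Xi^*_m=\max_t|\sum_{I\in\m I_m,\,I\subset]0,t]}\Xi_I|$. By the BDG inequality, and H\"older's inequality on $\Omega_0^c$,
\begin{equation}\label{xi}
\|\Xi_m^*\|_p\le C\|\m E_m\|_p+CV\sqrt N\,\p(\Omega_0^c)^{1/(2p)}\le C\|\m E_m\|_p+CV .
\end{equation}

Let $t$ be a multiple of $m_0$. The dyadic intervals containing $t$ in their interior form a chain, whose smallest element has midpoint $t$. Telescoping along this chain with (P1) yields
\[
M_t(B)-M_t(B^{[t]})=\sum_{I:\,a<t<b}\Big(R_{I,t}(B^I)-R_{I,t}(\tilde B^I)+\check H_a\,(B^I_t-\tilde B^I_t)\Big).
\]
On the other hand, by the definition of $B^{[t]}$,
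\[
M_t(B^{[t]})=\sum_{I\in\m P_t}\Big(\mathsf M_I+\check H_a\big(\sqrt{|I|}\,\beta_I-S_I\big)\Big).
\]
Each of these two sums has at most one term per scale. With \eqref{tel}, \eqref{close} and Lemma~\ref{quant}, we obtain
\begin{equation}\label{e2}
\max_{t\in m_0\mathbb N}\Big|M_t-\int_0^t\hat H\,dS\Big|\le\sum_m\big(\m E_m+\Xi_m^*+CV\kappa_m\big)\qquad\text{on }\Omega_0 .
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}\quad The left-hand sides of \eqref{e1} and \eqref{e2} have $L^{2p}$-norm at most $CV\sqrt N$. Hence $\Omega_0^c$ contributes at most $CV$ to their $L^p$-norms. On $\Omega_0$, the required bounds follow from \eqref{sumk}, \eqref{scale} and \eqref{xi}.

It remains to consider times inside the intervals $K\in\m I_{m_0}$. On such an interval, $\int\hat H\,dS$ oscillates by at most $CVm_0\le CV\lambda$. The oscillation of $M$ on $K$ is sub-Gaussian with parameter $CV\sqrt{m_0}$. Its maximum over at most $N$ intervals therefore has $L^p$-norm at most $CV\sqrt{m_0\lambda}\le CV\lambda$. \qed

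\section{Regularity results on \texorpdfstring{$u$ and $Z$}{u and Z}}

\begin{lemma}\label{regu}
Under Assumption~\ref{A}, for $0\le s\le t\le T$,
\[
|u(t,\x)-u(t,\x')|\le C\|\x-\x'\|_\infty^\ep,\qquad|u(t,\x_{\cdot\wedge s})-u(s,\x)|\le C(1+\|\x\|_\infty)^\ep(t-s)^{\ep/2}.
\]
Moreover, the process $F^{s,\x}_r=f(r,X^{s,\x}_{\cdot\wedge r},Y^{s,\x}_r,Z^{s,\x}_r)\mathbf 1_{r\ge s}$ satisfies $\|F^{s,\x}\|_{\Hp}\le C(1+\|\x\|_\infty)^\ep$.
\end{lemma}

\begin{proof}
The first and last bounds follow from \eqref{ap} and the usual estimates for Lipschitz SDEs. For the second, write $u(s,\x)=\E[u(t,X^{s,\x}_{\cdot\wedge t})+\int_s^tF^{s,\x}_r\,dr]$. Then use the other two bounds and $\E\sup_{s\le r\le t}|X^{s,\x}_r-\x_s|\le C\sqrt{t-s}$.
\end{proof}

Next we show that Theorem~\ref{int} applies to the two integrands in \eqref{fb}.

\begin{prop}\label{regz}
Let Assumption~\ref{A} hold, and let $p\ge2$ and $\eta>0$.
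\begin{enumerate}[\rm(a)]
\item There is a strongly $(p,C)$-regular $H$ with $\|\sigma(\cdot,X)-H\|_{\Hp}\le\eta$.
\item There is a $(p,C\eta^{\ep-1})$-regular $H$ with $\|Z-H\|_{\Hp}\le C\eta^\ep$.
\end{enumerate}
The constants do not depend on $\eta$, $x_0$, $g(0)$ or $f(\cdot,0,0,0)$.
\end{prop}

\begin{proof}
\emph{Step 1. Smooth data.}\quad Assume that, for some times $r_i$, finite in number, the terminal value is $g((X_{r_i})_i)$ and the generator is $f(t,(X_{r_i\wedge t})_i,y,z)$. Assume that $\mu,\sigma,g,f$ are smooth in the space variables, with bounded derivatives. Finally, assume that
\[
\sum_i|\partial_ig|+\sum_i|\partial_if|\le\Lambda,
\]
where $\partial_i$ is the gradient in the $i$-th position. We prove that $\sigma(\cdot,X)$ is strongly $(p,C)$-regular and that $Z$ is $(p,C\Lambda)$-regular.

Fix $s_0<\dots<s_\ell$. In this step, $\|\cdot\|_r$ denotes the $L^r$-norm conditional on $\m F_{s_0}$, and $r\ge2$ is arbitrary. Let $\mathsf J$ be the Jacobian of the forward flow started at time $s_0$, and let $\theta_s=\mathsf J_s^{-1}\sigma(s,X_s)$. For $s_0\le s\le t$,
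\begin{equation}\label{jac}
D_sX_t=\mathsf J_t\theta_s,\qquad\big\|\sup(|\mathsf J|+|\mathsf J^{-1}|)\big\|_r\le C,\qquad\|\theta_t-\theta_s\|_r+\|X_t-X_s\|_r\le C\sqrt{t-s}.
\end{equation}
For $H=\sigma(\cdot,X)$ this gives $\|q(s,t)\|_{p/2}\le C(t-s)$, and strong regularity follows from Minkowski's inequality.

We turn to $Z$. All derivatives of $g$ and $f$ are evaluated along the solution. For $s\ge s_0$, let $(y^s,z^s)$ solve on $[s_0,T]$ the linear matrix-valued BSDE with terminal value $A^s$ and generator $a^s_t+f_yy+\sum_{j\le d}f_{z^j}z^j$, where
\[
A^s=\sum_{i:\,r_i\ge s}\partial_ig\,\mathsf J_{r_i},\qquad a^s_t=\sum_{i:\,r_i\ge s}\partial_if\,\mathsf J_{r_i\wedge t}.
\]
By \cite[Proposition 5.3]{EPQ}, $Y$ and $Z$ belong to $\mathbb L^{1,2}$, the pair $(D_sY,D_sZ)$ solves the differentiated equation on $[s,T]$, and $D_sY_s$ is a version of $Z_s$. By uniqueness we may therefore take
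\[
Z_s=y^s_s\theta_s,\qquad D_sZ_t=z^s_t\theta_s\quad(t\ge s).
\]
These products do not depend on the choice of $s_0\le s$.

Let $d\Gamma=\Gamma(f_y\,dt+\sum_jf_{z^j}\,dB^j)$ with $\Gamma_{s_0}=\mathrm{Id}$. It\^o's formula gives
\[
y^s_t=\E_t\Big[\Gamma_t^{-1}\Big(\Gamma_TA^s+\int_t^T\Gamma_va^s_v\,dv\Big)\Big].
\]
Put $\Theta=\sup|\Gamma^{-1}|\,\sup|\Gamma|\,\sup|\mathsf J|$ and $w_i=|\partial_ig|+\int_{s_0}^T|\partial_if|\,dt$. Then $\|\Theta\|_r\le C$ and $\sum_iw_i\le C\Lambda$. For $s\le s'$,
\begin{equation}\label{bv}
|y^s_t|\le C\Lambda\,\E_t\Theta,\qquad|y^s_t-y^{s'}_t|\le\E_t\Big[\Theta\sum_{i:\,s\le r_i<s'}w_i\Big].
\end{equation}
Taking $s=t=s_0$ shows that $|Z_{s_0}|\le C\Lambda$. Thus $Z$ is bounded as required.

Let $(\mathsf y,\mathsf z,\mathsf a)=(y^{s_j},z^{s_j},a^{s_j})$ on $[s_j,s_{j+1}[$, and let $\mathsf y_{s_\ell}=y^{s_\ell}_{s_\ell}$. The process $\mathsf y$ jumps only at the times $s_j$, by $y^{s_j}_{s_j}-y^{s_{j-1}}_{s_j}$. Let $\mathsf v_t$ be the sum of its jumps up to time $t$. By \eqref{bv}, Doob's inequality and (M1),
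\[
\big\|\sup|\mathsf y|\big\|_r+\Big\|\int|d\mathsf v|\Big\|_r\le C\Lambda .
\]
The pair $(\mathsf y-\mathsf v,\mathsf z)$ solves a linear BSDE on $[s_0,s_\ell]$, with terminal value $\mathsf y_{s_\ell}-\mathsf v_{s_\ell}$ and inhomogeneous term $\mathsf a+f_y\mathsf v$. So \eqref{ap}, applied conditionally, gives $\|(\int|\mathsf z|^2dt)^{1/2}\|_r\le C\Lambda$.

It follows that $\mathsf y$ is the sum of $\int\mathsf z\,dB$ and a process whose total variation has norm at most $C\Lambda$. By the BDG inequality, $\|\sum_j|\mathsf y_{s_{j+1}}-\mathsf y_{s_j}|^2\|_{r/2}\le C\Lambda^2$. Finally, $Z_{s_j}=\mathsf y_{s_j}\theta_{s_j}$, and hence
\[
\sum_jq(s_j,s_{j+1})\le C\sup|\mathsf y|^2\sum_j|\theta_{s_{j+1}}-\theta_{s_j}|^2+C\sup|\theta|^2\Big(\sum_j|\mathsf y_{s_{j+1}}-\mathsf y_{s_j}|^2+\int|\mathsf z|^2dt\Big).
\]
H\"older's inequality, \eqref{jac} and the preceding bounds with $r=2p$ give \eqref{reg} with $V=C\Lambda$.

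\medskip\noindent\emph{Step 2. General data.}\quad Take a grid $(r_i)$ of $[0,T]$, and let $\iota$ denote piecewise linear interpolation on it. The functions $g\circ\iota$ and $f(t,\iota(\cdot),y,z)$ are $\ep$-H\"older with constant $L$ for the norm $\max_i|x_i|$.

Replace each of their components $\phi$ by $\inf_{x'}\{\phi(x')+L\eta^{\ep-1}\max_i|x_i-x_i'|\}$. This changes $\phi$ by at most $\sup_{\rho\geq0}(L\rho^\ep-L\eta^{\ep-1}\rho)\le L\eta^\ep$. It preserves the Lipschitz bound in $(y,z)$ and makes $\phi$ Lipschitz in $x$ with constant $L\eta^{\ep-1}$. Now mollify these functions, as well as $\mu$ and $\sigma$, in the space variables. The dual of the maximum norm is the sum norm, so the new data satisfy the hypotheses of Step~1 with $\Lambda=C\eta^{\ep-1}$.

Let $(X',Y',Z')$ be the new solution and $\sigma'$ the new diffusion coefficient. As the mesh and the mollification radius tend to $0$, we have $X'\to X$ in $\Sp$ and
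\[
\sup_t\|\iota((X'_{r_i\wedge t})_i)-X_{\cdot\wedge t}\|_\infty\to0\quad\text{in }L^p .
\]
When both parameters are small enough, $H=\sigma'(\cdot,X')$ satisfies (a), and $H=Z'$ satisfies (b) by \eqref{ap}.
\end{proof}

\section{Main results}\label{s:main}

We work on the probability space of Theorem~\ref{int}, which depends neither on the data nor on $p$.

\begin{thm}\label{main}
Under Assumption~\ref{A}, for every $p\in[2,\infty[$,
\begin{enumerate}[\rm(i)]
\item $\|X-X^n\|_{\Sp}\le C\,\delta_n$,
\item $\|Y-Y^n\|_{\Sp}\le C\,(1+|x_0|)^\ep\,(n^{-\alpha}+\delta_n^\ep)$,
\item $\|Z-Z^n\|_{\Hp}\le C\,(1+|x_0|)^\ep\,(n^{-\alpha}+\delta_{n,p}^\ep)$.
\end{enumerate}
In particular, the $L^2$-Wasserstein distance between the laws of $(X,Y,Z)$ and $(X^n,Y^n,Z^n)$, for the supremum norm on the first two components and the $L^2[0,T]$-norm on the third, is at most $C(1+|x_0|)^\ep(n^{-\alpha}+\delta_n^\ep)$.
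\end{thm}

Part (ii) comes from the following deterministic estimate.

\begin{prop}\label{pde}
Under Assumption~\ref{A}, for all $k\le n$ and all paths $\x$,
\[
|u(t_k,\x)-U^n(t_k,\x)|\le C\,(1+\|\x\|_\infty)^\ep\,(n^{-\alpha}+\delta_n^\ep).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} and Proposition~\ref{pde}]
We estimate the forward process first, then $Z$ together with $Y_0$, and finally the whole path of $Y$.

\medskip\noindent\emph{Estimate for $X-X^n$.}\quad Proposition~\ref{regz}(a) with $\eta=\delta_n$, Theorem~\ref{int} and the BDG inequality provide a $(\m G_k)$-predictable $\hat H$ such that
\[
\|\sigma(\cdot,X)-\hat H\|_{\Hp}+\|\m R\|_{\Sp}\le C\delta_n,\qquad\m R=\int_0^\cdot\sigma(s,X_s)\,dB_s-\int_0^\cdot\hat H\,dB^n .
\]
Let $\sigma^n_s=\sigma(t_k,X^n_{t_k})$ on $]t_k,t_{k+1}]$. Then
\[
X_t-X^n_t=\m R_t+\int_0^t(\hat H-\sigma^n)\,dB^n+\int_0^t\mu(s,X_s)\,ds-\int_0^{\ut}\mu(\us,X^n_s)\,ds .
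\]
The second term is a $(\m G_k)$-martingale. For a.e.\ $s$,
\[
|\hat H_s-\sigma^n_s|\le|\hat H_s-\sigma(s,X_s)|+L\big(\sqrt h+|X_s-X^n_s|\big).
\]
By the BDG inequality, $\varphi(t)=\|\sup_{s\le t}|X_s-X_s^n|\|_p^2$ satisfies $\varphi(t)\le C\delta_n^2+C\int_0^t\varphi(s)\,ds$. Gronwall's lemma proves (i).

\medskip\noindent\emph{Estimate for $Z-Z^n$ and $Y_0-Y_0^n$.}\quad In the same way, Proposition~\ref{regz}(b) with $\eta=\delta_{n,p}$ and Theorem~\ref{int} provide a $(\m G_k)$-predictable $\hat Z$ such that
\begin{equation}\label{zhat}
\|Z-\hat Z\|_{\Hp}+\|\m R'\|_{\Sp}\le C\delta_{n,p}^\ep,\qquad\m R'=\int_0^\cdot Z\,dB-\int_0^\cdot\hat Z\,dB^n .
\end{equation}
Run the scheme forward with this integrand: set $\hat Y_0=Y_0$ and
\[
\hat Y_{t_{k+1}}=\hat Y_{t_k}-h\,f(t_{k+1},X^n_{\cdot\wedge t_k},\hat Y_{t_k},\hat Z_{t_{k+1}})+\sqrt h\,\hat Z_{t_{k+1}}\xi_{k+1}.
\]
Let $F_s=f(s,X_{\cdot\wedge s},Y_s,Z_s)$, so that $Y_t=Y_0-\int_0^tF_s\,ds+\int_0^tZ\,dB$. We have $X^n_{\cdot\wedge\us}=X^n_{\cdot\wedge s}$. Assumption~\ref{A} therefore gives, path by path, $|Y_t-\hat Y_{\ut}|\le\Theta+L\int_0^t|Y_s-\hat Y_{\us}|\,ds$, where
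\[
\Theta=\sup_t|\m R'_t|+C\bigg(h^\alpha+\|X-X^n\|_\infty^\ep+\int_0^T|Z_s-\hat Z_s|\,ds+\Big(h\int_0^T|F_s|^2ds\Big)^{1/2}\bigg).
\]
By Gronwall's lemma and $Y_T=g(X)$, we get $|\hat Y_T-g(X^n)|\le C\Theta$. Using (i), \eqref{zhat} and Lemma~\ref{regu},
\[
\|\hat Y_T-g(X^n)\|_p\le C(1+|x_0|)^\ep(n^{-\alpha}+\delta_{n,p}^\ep).
\]
Since $\xi_{k+1}$ is independent of $\m G_k$, both $(\hat Y,\hat Z)$ and $(Y^n,Z^n)$ satisfy \eqref{sch} with $\m G_k$ in place of $\m F^n_k$. Lemma~\ref{stab} and \eqref{zhat} now yield
\begin{equation}\label{y0}
|Y_0-Y^n_0|+\|Z-Z^n\|_{\Hp}\le C(1+|x_0|)^\ep(n^{-\alpha}+\delta_{n,p}^\ep).
\end{equation}
This proves (iii).

\medskip\noindent\emph{Estimate for $u-U^n$.}\quad After a shift of time, the problem started from $(t_k,\x)$ is a problem of the form \eqref{fb} on $[0,T-t_k]$. It has the same step $h$ and the same H\"older and Lipschitz constants. The argument above applies to it, with the regular integrands extended by zero to $[0,T]$. The size of the data entered only through $\|F\|_{\Hp}$, which is now at most $C(1+\|\x\|_\infty)^\ep$ by Lemma~\ref{regu}. So \eqref{y0} with $p=2$ gives Proposition~\ref{pde}.

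\medskip\noindent\emph{Estimate for $Y-Y^n$.}\quad By \eqref{flow}, Lemma~\ref{regu} and Proposition~\ref{pde}, for each $t$, almost surely,
\begin{align*}
|Y_t-Y^n_t|&\le|u(t,X_{\cdot\wedge t})-u(t,X^n_{\cdot\wedge\ut})|+|u(t,X^n_{\cdot\wedge\ut})-u(\ut,X^n_{\cdot\wedge\ut})|+|(u-U^n)(\ut,X^n_{\cdot\wedge\ut})|\\
&\le C\|X-X^n\|_\infty^\ep+C(1+\|X^n\|_\infty)^\ep(n^{-\alpha}+\delta_n^\ep).
\end{align*}
By right continuity this holds for all $t$ simultaneously. Part (ii) follows from (i) and the bound $\|X^n\|_{\Sp}\le|x_0|+C$.
\end{proof}

Finally, we show that (i), (ii) and the case $p=2$ of (iii) cannot be improved. The first assertion below is classical, and its proof goes back to the Erd\H os--R\'enyi law \cite{ER}.

\begin{prop}\label{opt}
Let $d=d_1=d_2=1$ and $X=B$. There is $c>0$, depending only on $(T,\ep,\alpha)$, such that for all large $n$:
\begin{enumerate}[\rm(i)]
\item every coupling satisfies $\E\|B-B^n\|_\infty\ge c\,\delta_n$;
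\item there are data $(g,f)$ satisfying Assumption~\ref{A} with $L=8$ for which $Y^n=0$ and $Z^n=0$, while
\[
\min\big(|Y_0|,\|Z\|_{\m H^2}\big)\ge c\,(n^{-\alpha}+\delta_n^\ep).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $k=\lfloor\frac14\log n\rfloor$, $v=k\sqrt h$ and $\Psi(\x)=\max_{1\le j\le n/k}|\x_{jkh}-\x_{(j-1)kh}|$. Then $\Psi$ is $2$-Lipschitz, $\Psi(B^n)\le v$, and $v$ is of order $\delta_n$. Each of the $\lfloor n/k\rfloor$ independent Brownian increments exceeds $2v$ with probability $1-\Phi(2\sqrt k)\ge c'(n\log n)^{-1/2}$. Hence $\p(\Psi(B)\ge2v)\to1$, which proves (i).

For (ii), first take $f=0$ and
\[
g(\x)=\min\big((\Psi(\x)-v)^+,v\big)^\ep\,(2+\sin\x_T).
\]
Then $g(B^n)=0$, while $v^{-\ep}g(B)\to2+\sin B_T$ in $L^2$. We have $Y_0=\E g(B)$ and $\|Z\|_{\m H^2}^2=\operatorname{Var}g(B)$. So $Y_0$ and $\|Z\|_{\m H^2}$ are both of order $\delta_n^\ep$.

Next take $g=0$ and $f(t,\x)=\operatorname{dist}(t,h\mathbb Z)^\alpha(2+\sin\x_T)$. The scheme again vanishes. The variable $h^{-\alpha}\int_0^Tf(t,B_{\cdot\wedge t})\,dt$ converges in $L^2$ to a positive multiple of $\int_0^T(2+\sin B_t)\,dt$. So $Y_0$ and $\|Z\|_{\m H^2}$ are both of order $n^{-\alpha}$. For each $n$, choose the example with the larger order.
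\end{proof}

\begin{rem}
The logarithm cannot be removed by letting the constant depend on $g$. For $f=0$, the map $g\mapsto Y_0-Y_0^n$ is linear on the Banach space of $\ep$-H\"older functionals vanishing at $0$, and its norm is at least $c\,\delta_n^\ep$. By the Banach--Steinhaus theorem, for every positive sequence $\rho_n=o(\delta_n^\ep)$ there is a fixed $g$ with $\limsup_n|Y_0-Y_0^n|/\rho_n=\infty$.
\end{rem}

\appendix
\section{Appendix}

\subsection{A priori estimate for discrete BSDEs}
The following estimate is standard. We include the proof because the filtration is larger than that of the walk.

\begin{lemma}\label{stab}
Let two pairs satisfy \eqref{sch} with $\m G_k$ in place of $\m F^n_k$, with terminal values in $L^p$, $p\ge2$. Their difference $(y,z)$ satisfies $|y_0|+\|z\|_{\Hp}\le C\|y_T\|_p$.
\end{lemma}

\begin{proof}
The constant $1$ and the coordinates of $\xi_{k+1}$ are orthonormal given $\m G_k$. By Bessel's inequality and the Lipschitz property of $f$,
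\begin{align*}
\E[|y_{t_{k+1}}|^2|\m G_k]&\ge\big|\E[y_{t_{k+1}}|\m G_k]\big|^2+h|z_{t_{k+1}}|^2\\
&\ge|y_{t_k}|^2-2hL|y_{t_k}|\big(|y_{t_k}|+|z_{t_{k+1}}|\big)+h|z_{t_{k+1}}|^2\\
&\ge\big(1-2(L+L^2)h\big)|y_{t_k}|^2+\tfrac h2|z_{t_{k+1}}|^2 .
\end{align*}
Since $2(L+L^2)h\le1/2$, iteration gives
\[
|y_{t_k}|^2+\E\Big[\sum_{j\ge k}h|z_{t_{j+1}}|^2\,\Big|\,\m G_k\Big]\le C\,\E[|y_T|^2|\m G_k].
\]
The $\sigma$-field $\m G_0$ is trivial, so this bounds $|y_0|$. The bound on $z$ follows from (M3) with $r=p/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{quant}}\label{a:q}
We may assume $d=1$. Let $A=\sqrt{4p+2}$, and let $\Omega_0$ be the event that $|\beta_I|$, $|\gamma_I|$ and $|S_I|/\sqrt{|I|}$ are at most $A\sqrt\lambda$ for all $I$. Sub-Gaussian tails give $\p(\Omega_0^c)\le CN^{1-A^2/2}=CN^{-2p}$. Let $m_0$ be the least power of two above $A'\lambda$, where $A'$ is large in terms of $A$. For $m_0\le m\le N$ put $\nu=\lambda/m\le1/A'$. Constants in this proof depend only on $A$.

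Let $I\in\m I_m$. Let $\mathsf w$ be either $S_I$, or $S_{I_-}-S_{I_+}$ conditioned on $S_I=s$ with $|s|\le A\sqrt{\lambda m}$. Its law is symmetric and is carried by a lattice of span $\tau=2$ or $\tau=4$, respectively. Put $w_*=10A\sqrt{\lambda m}$. Hoeffding's inequality, which also holds for sampling without replacement \cite{Ho}, gives $\p(\mathsf w>w_*)\le e^{-w_*^2/(4m)}=N^{-25A^2}$.

Let $\psi(x)=\frac12[(1+x)\log(1+x)+(1-x)\log(1-x)]$, so that $\psi''(x)=1/(1-x^2)$. For $|x|\le k/2$ of the parity of $k$, Stirling's formula gives
\[
p_k(x):=\p(S_k=x)=\frac2{\sqrt{2\pi k}}\exp\Big(-k\,\psi(x/k)+O\big(k^{-1}+x^2k^{-2}\big)\Big).
\]
In the conditional case, $\p(\mathsf w=w)=p_{m/2}(\frac{s+w}2)\,p_{m/2}(\frac{s-w}2)/p_m(s)$. The main exponent of this ratio is $-\frac m2[\psi(\frac{s+w}m)+\psi(\frac{s-w}m)-2\psi(\frac sm)]$. In both cases, Taylor's formula shows that at lattice points $|w|\le w_*$,
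\[
\p(\mathsf w=w)=\frac\tau{\sqrt{2\pi m}}\exp\Big(-\frac{w^2}{2m}\big(1+O(\nu)\big)+O(\nu)\Big).
\]
Hence there is $c_1$ such that, with $v_\pm=m(1\pm c_1\nu)$ and $\varphi_v$ the $\m N(0,v)$ density,
\[
e^{-c_1\nu}\varphi_{v_-}(w)\le\p(\mathsf w=w)/\tau\le e^{c_1\nu}\varphi_{v_+}(w).
\]
Write $\bar\Phi=1-\Phi$. Comparing sums with integrals, we get for $y\ge0$
\begin{align*}
\p(\mathsf w\ge y+\tau)&\le e^{c_1\nu}\,\bar\Phi(y/\sqrt{v_+})+N^{-25A^2},\\
\p(\mathsf w\ge y)&\ge e^{-c_1\nu}\,\bar\Phi\big((y+\tau)/\sqrt{v_-}\big)-N^{-25A^2}.
\end{align*}

Let $0\le x\le A\sqrt\lambda$. Then $\bar\Phi(x)\ge N^{-A^2}/C$, so $N^{-25A^2}\le C\nu\bar\Phi(x)$. Also $\bar\Phi(x'+t)\le e^{-t/2}\bar\Phi(x')$ for $x',t\ge0$. Choose $c_2$ large, and then $A'$ large. The numbers
\[
y_+=\sqrt{v_+}\,(x+c_2\nu)+\tau,\qquad y_-=\sqrt{v_-}\,(x-c_2\nu)-\tau
\]
then satisfy $\p(\mathsf w\ge y_+)\le\bar\Phi(x)\le\p(\mathsf w\ge y_-)$. When $y_-<0$, the second inequality holds by symmetry.

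If the Gaussian transform of $\mathsf w$ equals $x$ and $w$ is the value taken by $\mathsf w$, then $\p(\mathsf w>w)<\bar\Phi(x)<\p(\mathsf w\ge w)$. This forces $y_-\le w\le y_+$. Therefore
\[
|w-\sqrt m\,x|\le C\big(1+\sqrt m\,\nu(1+x)\big)\le C\kappa_m .
\]
Negative values of $x$ are handled by symmetry. \qed

\end{document}
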